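\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\smin}{\sigma_{\rm min}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A short proof that asymptotic observability implies
synchronizability in arrays of time-varying linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Tuna on identical, output-coupled, time-varying linear
systems is revisited. It says that, under a boundedness assumption and
an excitation condition on the observability grammian, one feedback law
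synchronizes the array over every fixed connected directed graph,
however weak the coupling. The theorem is proved here in full from one
energy identity, one triangle inequality, and a telescoping sum. The
only outside result needed is the location of the eigenvalues of a graph
Laplacian. The argument also covers exponential synchronization,
discrete time, and a more permissive excitation condition.
\end{abstract}

\section{Introduction}
Why should systems that compare only their outputs end up with the same
state? For integrators that exchange their whole state, consensus theory
gives the answer; see, for instance, \cite{moreau05,ren05}. For
neutrally stable time-invariant systems, detectability is enough
\cite{tuna08,tuna09}. For a time-varying pair $(C,A)$ whose output
matrix and state transition matrix are bounded, Tuna
\cite[Thms.~8 and~9]{source} proved the following, the first item being
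his main theorem.\footnote{Theorem numbers and comparisons refer to the
arXiv text of \cite{source}.}
\begin{itemize}
\item Asymptotic observability gives synchronization, under an explicit
feedback law, for every connected interconnection.
\item Uniform observability makes the synchronization exponential.
\end{itemize}
His proof shifts the interconnection matrix to make it Hurwitz and
solves a Lyapunov equation. On each time window it then treats
separately the trajectories that move more, and less, than a tuned
threshold. The former require a cubic integral inequality, which is
derived from Riemann sums. The windows are joined by a criterion for
infinite products. We know of no other published argument for the
theorem in this generality.

The nearest techniques belong to adaptive control. There the decay of
$\dot x=-Q_tx$, with $Q_t$ symmetric positive semi-definite (SPSD), is
estimated by comparing the actual output with that of a frozen state.
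This is the idea behind the invariance of observability under output
injection; see \cite{sondhi76,anderson77,brockett00} and
\cite[Sec.~2.5]{sastry89}. Windows of varying length are treated in
\cite{barabanov17,praly17,chitour20}. Observability arguments have also
been applied to networks with balanced or undirected graphs
\cite{scardovi08,anderson15}, with the classical lemmas quoted rather
than proved. On a general directed graph the coupling is not symmetric,
and the Euclidean norm of the disagreement can grow.

Our proof consists of three steps.
\begin{itemize}
\item Measure a disagreement by the total energy of the ordinary
consensus flow that starts from it. Along the array, this quantity
decreases at a rate equal to the squared output disagreement, by the
fundamental theorem of calculus (Lemma~\ref{lem:energy}).
\item The disagreement is driven only by its own output. Hence a
triangle inequality bounds it in terms of the energy lost on a window
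(Lemma~\ref{lem:window}).
\item Sum over the windows (Theorem~\ref{thm:Q}).
\end{itemize}
The shifted matrix, the Lyapunov equation, the threshold with its two
cases, the cubic inequality, and the infinite product all drop out. No
output injection lemma or closed-loop grammian takes their place.

The feedback law and the change of variables are Tuna's. So is the
Lyapunov function, which we write through the textbook integral formula
for the solution of a Lyapunov equation. The second step is the
frozen-state comparison credited above. What we contribute is the
reduction of the whole theorem to these few lines.

Sections~\ref{sec:notation} and~\ref{sec:ps} set up the problem.
Section~\ref{sec:spsd} carries out the three steps, and
Section~\ref{sec:main} reads off the main theorem. Discrete time is the
subject of Section~\ref{sec:dt}.

\section{Notation and definitions}\label{sec:notation}
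We write $|\cdot|$ for the Euclidean norm and the matrix norm it
induces, $\smin$ for the least singular value, and $\one$ for the vector
of ones. The Frobenius norm is $\|\cdot\|$, with inner product
$\langle X,Z\rangle=\tr(X^TZ)$. It obeys
$\|MXN\|\leq|M|\,\|X\|\,|N|$.

An {\em interconnection} is a matrix
$\Gamma=[\gamma_{ij}]\in\Real^{p\times p}$ with nonnegative off-diagonal
entries and $\Gamma\one=0$. Its graph has an edge from $i$ to $j$ when
$\gamma_{ij}>0$. It is {\em connected} if some node can be reached from
all the others along directed paths. The following standard fact
\cite{ren05} is taken as background in \cite{source} too.

\begin{fact}\label{fact:graph}
Zero is a simple eigenvalue of a connected interconnection $\Gamma$, and
the remaining eigenvalues have negative real parts. Thus a unique
$r\in\Real^p$ satisfies $r^T\Gamma=0$ and $r^T\one=1$, and
$e^{\Gamma s}\to\one r^T$ exponentially as $s\to\infty$.
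\end{fact}

Trajectories $x_1,\ldots,x_p$ {\em synchronize to} $\bar x$ if
$\max_i|x_i(t)-\bar x(t)|\to0$. They do so {\em exponentially} if this
maximum is $O(e^{-\alpha t})$ for some $\alpha>0$. Solutions of
differential equations are locally absolutely continuous, and identities
involving their derivatives hold almost everywhere.

\section{Problem statement}\label{sec:ps}
Fix a connected interconnection $\Gamma$. For $t\geq0$ and
$i=1,\ldots,p$ consider
\begin{equation}\label{eqn:array}
\dot x_i=A(t)x_i+L(t)\sum_{j\neq i}\gamma_{ij}(y_j-y_i)\,,\qquad
y_i=C(t)x_i\,,
\end{equation}
with $x_i\in\Real^n$ and $y_i\in\Real^m$. Let $\Phi$ be the state
transition matrix of $A$. The observability grammian is
\[
W_{\rm o}(a,b):=\int_a^b\Phi^T(t,a)C^T(t)C(t)\Phi(t,a)\,dt\,.
\]
Its integrand for $a=0$ is the SPSD matrix
\begin{equation}\label{eqn:Q}
Q_t:=\Phi^T(t,0)C^T(t)C(t)\Phi(t,0)\,,
\end{equation}
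which we take to be locally integrable.

\begin{definition}
Pair $(C,A)$ is {\em synchronizable} if one bounded $L(\cdot)$ makes the
solutions of \eqref{eqn:array} synchronize for every $p$, every
connected $\Gamma$, and every initial condition.
\end{definition}

\begin{assumption}\label{assume:AC}
There are constants $\bar a,\bar c\geq1$ with $|\Phi(t,\tau)|\leq\bar a$
and $|C(t)|\leq\bar c$ for all $t,\tau\geq0$. We put
$h:=(\bar a\bar c)^2$, so that $|Q_t|\leq h$.
\end{assumption}

Following \cite{source}, the feedback law and the target trajectory are
\begin{equation}\label{eqn:L}
L(t):=\Phi(t,0)\Phi^T(t,0)C^T(t)\,,\qquad
\bar x(t):=\Phi(t,0)\sum_{j=1}^p r_jx_j(0)\,.
\end{equation}
Put $\xi_i(t):=\Phi(0,t)(x_i(t)-\bar x(t))$. Since
$\dot{\bar x}=A\bar x$ and $\Gamma\one=0$, we have
$\dot\xi_i=Q_t\sum_j\gamma_{ij}\xi_j$. The matrix
$X\in\Real^{p\times n}$ with rows $\xi_i^T$ therefore satisfies
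\begin{equation}\label{eqn:X}
\dot X=\Gamma XQ_t\,,\qquad r^TX=0\,,
\end{equation}
where the constraint holds at $t=0$ and persists because $r^T\Gamma=0$.
Under Assumption~\ref{assume:AC},
\begin{equation}\label{eqn:back}
|L(t)|\leq\bar a^2\bar c\,,\qquad
|x_i(t)-\bar x(t)|\leq\bar a\,\|X(t)\|\,.
\end{equation}
The task is thus to show that $X(t)\to0$.

\section{Synchronization under SPSD coupling}\label{sec:spsd}
In this section $Q$ is any locally integrable SPSD matrix function and
$X$ is any solution of \eqref{eqn:X}. Set $H_t:=Q_t^{1/2}$ and
$Y(t):=X(t)H_t$, so that
\begin{equation}\label{eqn:Y}
\dot X=\Gamma YH_t\,.
\end{equation}
Both $X$ and $Y$ lie in $\X:=\{Z\in\Real^{p\times n}:r^TZ=0\}$. For
array~\eqref{eqn:array}, $\|Y\|^2$ is the squared output disagreement
$\sum_i|y_i-C\bar x|^2$.

\subsection{Stability}
For $Z\in\X$, Fact~\ref{fact:graph} shows that $e^{\Gamma s}Z$ decays
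exponentially. Hence
\[
V(Z):=\int_0^\infty\|e^{\Gamma s}Z\|^2\,ds
\]
is a positive definite quadratic form on $\X$. Choose $c>0$ with
$V(Z)\leq c\|Z\|^2$ on $\X$, and write $v(t):=V(X(t))$.

\begin{lemma}\label{lem:energy}
We have $\dot v=-\|Y\|^2$. In particular, $v$ is nonincreasing.
\end{lemma}

\begin{proof}
Differentiate the quadratic form along \eqref{eqn:Y}, and move the
symmetric factor $H_t$ across the inner product:
\[
\dot v
=2\int_0^\infty\langle e^{\Gamma s}X,\,e^{\Gamma s}\Gamma YH_t\rangle\,ds
=2\int_0^\infty\langle e^{\Gamma s}Y,\,e^{\Gamma s}\Gamma Y\rangle\,ds
=\Big[\|e^{\Gamma s}Y\|^2\Big]_{s=0}^{\infty}\,.
\]
The last expression equals $-\|Y\|^2$ because $Y\in\X$.
\end{proof}

\subsection{Asymptotic synchronization}
Let $\rho:=c\max\{1,|\Gamma|^2\}$. We measure the excitation on a window
$[a,b]$ by
\[
\mu(a,b):=\frac{\varepsilon}{(1+w)^2}\,,\quad\mbox{where}\quad
\varepsilon:=\smin\Big(\int_a^bQ_t\,dt\Big)\,,\quad
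w:=\int_a^b|Q_t|\,dt\,.
\]

\begin{lemma}\label{lem:window}
For $0\leq a<b$ we have $\mu(a,b)\,v(a)\leq\rho\,(v(a)-v(b))$.
\end{lemma}

\begin{proof}
Let $D:=\int_a^b\|Y\|^2dt=v(a)-v(b)$. By \eqref{eqn:Y} and
Cauchy--Schwarz, $\|X(t)-X(a)\|\leq|\Gamma|\sqrt{wD}$ on $[a,b]$, and so
\[
\|X(a)H_t\|\leq\|Y(t)\|+|\Gamma|\sqrt{wD}\,|H_t|\,.
\]
The square of the left side is $\tr(X(a)Q_tX(a)^T)$. Taking norms in
$L^2[a,b]$ therefore gives
\[
\sqrt{\varepsilon}\,\|X(a)\|\leq(1+|\Gamma|w)\sqrt D\,.
\]
Square this and use $v(a)\leq c\|X(a)\|^2$.
\end{proof}

\begin{theorem}\label{thm:Q}
If $\sum_i\mu(t_i,t_{i+1})=\infty$ for some $0=t_1<t_2<\cdots$, then
$X(t)\to0$.
\end{theorem}

\begin{proof}
Since $v$ is nonincreasing, Lemma~\ref{lem:window} yields, for
$t\geq t_N$,
\[
v(t)\sum_{i=1}^N\mu(t_i,t_{i+1})
\leq\rho\sum_{i=1}^N\big(v(t_i)-v(t_{i+1})\big)\leq\rho\,v(0)\,.
\]
Thus $v(t)\to0$, and $V$ is positive definite.
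\end{proof}

\section{From the grammian to synchronizability}\label{sec:main}
It remains to compare $\mu$ with the hypotheses of \cite{source}, which
are as follows.

\begin{definition}\label{def:obs}
Pair $(C,A)$ is {\em asymptotically observable} if there are times
$0=t_1<t_2<\cdots$ and numbers $\varepsilon_i>0$ such that, with $Q$ as
in \eqref{eqn:Q} and $T_i:=t_{i+1}-t_i$,
\[
\smin\Big(\int_{t_i}^{t_{i+1}}Q_t\,dt\Big)\geq\varepsilon_i
\quad\mbox{and}\quad
\sum_{i=1}^\infty\delta(\varepsilon_i,T_i)=\infty\,,
\]
where
$\delta(\varepsilon,T):=\min\{\varepsilon/2,\ \varepsilon^3/(240T^5)\}$.
It is {\em uniformly observable} if there are $\varepsilon,T>0$ with
$\smin(W_{\rm o}(t,t+T))\geq\varepsilon$ for all $t\geq0$.
\end{definition}

We can now prove the main theorem.

\begin{theorem}[Tuna]\label{thm:main}
Under Assumption~\ref{assume:AC}, an asymptotically observable pair
$(C,A)$ is synchronizable. Specifically, with $L$ and $\bar x$ as in
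\eqref{eqn:L}, the solutions of \eqref{eqn:array} synchronize to
$\bar x$ for every connected $\Gamma$ and every initial condition.
\end{theorem}

\begin{proof}
We have $\varepsilon_i\leq\int_{t_i}^{t_{i+1}}|Q_t|\,dt\leq hT_i$ and
$h\geq1$. Hence\footnote{For the middle inequality, $(1+T)^2$ is at most
$16/9$ when $T\leq1/3$, and at most $16T^2\leq48T^3$ otherwise.}
\begin{equation}\label{eqn:compare}
\delta(\varepsilon_i,T_i)
\leq\frac{h^2\varepsilon_i}{\max\{2,\,240T_i^3\}}
\leq\frac{h^2\varepsilon_i}{(1+T_i)^2}
\leq h^4\mu(t_i,t_{i+1})\,.
\end{equation}
So $X(t)\to0$ by Theorem~\ref{thm:Q}, and \eqref{eqn:back} finishes the
proof.
\end{proof}

\begin{theorem}[Tuna]\label{thm:exp}
If $(C,A)$ satisfies Assumption~\ref{assume:AC} and is uniformly
observable, then the conclusion of Theorem~\ref{thm:main} holds with
exponential synchronization.
\end{theorem}

\begin{proof}
For all $t\geq0$,
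\[
\int_t^{t+T}Q_\tau\,d\tau=\Phi^T(t,0)\,W_{\rm o}(t,t+T)\,\Phi(t,0)
\geq\varepsilon\bar a^{-2}I\,,
\]
so $\mu(t,t+T)\geq\varepsilon\bar a^{-2}(1+hT)^{-2}$. By
Lemma~\ref{lem:window}, $v(t+T)\leq\theta v(t)$ for a constant
$\theta\in(0,1)$. Thus $X$ decays exponentially, and \eqref{eqn:back}
applies.
\end{proof}

The next two remarks show that the shorter argument loses nothing
quantitatively.

\begin{remark}
Let $\Omega$ solve
$(\Gamma-\one r^T)^T\Omega+\Omega(\Gamma-\one r^T)=-I$, as in
\cite{source}. Then $V(Z)=\tr(Z^T\Omega Z)$ on $\X$, so we may take
$c=|\Omega|$. Suppose $|Q_t|\leq1$ and
$\smin(\int_0^TQ_t\,dt)\geq\varepsilon>0$. Lemma~\ref{lem:window} and
\eqref{eqn:compare} with $h=1$ give
\[
v(T)\leq\Big(1-\frac{\delta(\varepsilon,T)}
{|\Omega|\max\{1,|\Gamma|^2\}}\Big)v(0)\,.
\]
This implies the key estimate \cite[Thm.~3]{source}, which has
$|\Gamma|^3$ in place of $|\Gamma|^2$.
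\end{remark}

\begin{remark}
Suppose that $t_i\to\infty$ and that all we know about the locally
integrable function $Q$ is
$0<a_iI\leq\int_{t_i}^{t_{i+1}}Q_t\,dt\leq b_iI$. Because
$|Q_t|\leq\tr Q_t$, Theorem~\ref{thm:Q} applies whenever
$\sum_ia_i/(1+b_i^2)=\infty$. This is the known condition for the single
system $\dot x=-Q_tx$ \cite{praly17,barabanov17}. Chitour, Mason, and
Prandi \cite{chitour20} show that if the series converges and $n\geq2$,
then that system fails to be asymptotically stable for some $Q$ within
the given bounds. The single system is the case
$\Gamma=\left[\begin{smallmatrix}-1&1\\0&0\end{smallmatrix}\right]$ of
\eqref{eqn:X}. Hence no weaker condition on $(a_i,b_i)$ can serve in
Theorem~\ref{thm:Q}.
\end{remark}

\section{Discrete-time results}\label{sec:dt}
Let $\Lambda=[\lambda_{ij}]$ be row stochastic and such that the
interconnection $\Lambda-I$ is connected, and let $r$ be the
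corresponding vector of Fact~\ref{fact:graph}. For $k=0,1,\ldots$
consider
\begin{equation}\label{eqn:arraydt}
x_i^+=A(k)x_i+L(k)\sum_{j\neq i}\lambda_{ij}(y_j-y_i)\,,\qquad
y_i=C(k)x_i\,,
\end{equation}
with each $A(k)$ invertible. We keep Assumption~\ref{assume:AC},
Definition~\ref{def:obs}, and the definitions of $W_{\rm o}$, $Q$,
$\bar x$, and $X$. Times are now integers, $\int_a^b$ becomes
$\sum_{k=a}^{b-1}$, and, as in \cite{source},
$\delta(\varepsilon,T):=\varepsilon^4/(16T^8n^4)$. Fix
$\kappa\in(0,1)$ and take
\begin{equation}\label{eqn:Ldt}
L(k):=\frac{\kappa}{h}\,\Phi(k+1,0)\Phi^T(k,0)C^T(k)\,.
\end{equation}
With $M:=(1-\kappa)I+\kappa\Lambda$, $H_k:=(Q_k/h)^{1/2}$, and
$Y:=XH_k$, we get
\begin{equation}\label{eqn:Xdt}
X^+-X=(M-I)YH_k\,,\qquad r^TX=0\,.
\end{equation}
The eigenvalues of $\Lambda$ lie in the closed unit disk, and $1$ is
simple by Fact~\ref{fact:graph}. The eigenvalues of $M$ other than $1$
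therefore lie in the open disk, and $M^s\to\one r^T$ exponentially. So
$V(Z):=\sum_{s\geq0}\|M^sZ\|^2$ is a positive definite quadratic form on
$\X$.

\begin{lemma}\label{lem:energydt}
Along \eqref{eqn:Xdt} we have $V(X^+)\leq V(X)-\|Y\|^2$.
\end{lemma}

\begin{proof}
For $\eta\in\Real^p$ with $r^T\eta=0$, let
$U(\eta):=\sum_{s\geq0}|M^s\eta|^2$. This function is convex, and
$U(M\eta)=U(\eta)-|\eta|^2$. Let $e_1,\ldots,e_n$ be an orthonormal
eigenbasis of $H_k^2$, with eigenvalues $q_j\in[0,1]$, and put
$\eta_j:=Xe_j$. Then $X^+e_j=(1-q_j)\eta_j+q_jM\eta_j$, so
\[
V(X^+)=\sum_jU(X^+e_j)\leq\sum_j\big(U(\eta_j)-q_j|\eta_j|^2\big)\,.
\]
The right side equals $V(X)-\|Y\|^2$.
\end{proof}

\begin{theorem}\label{thm:dt}
Let Assumption~\ref{assume:AC} hold and let $L$ be the bounded law
\eqref{eqn:Ldt}. The solutions of \eqref{eqn:arraydt} synchronize to
$\bar x$ if $(C,A)$ is asymptotically observable. They do so
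exponentially if it is uniformly observable.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:window} and Theorem~\ref{thm:Q}, replace integrals by
sums, $\Gamma$ by $M-I$, and $Q$ by $Q/h$. Their proofs remain valid,
with \eqref{eqn:Xdt} in the role of \eqref{eqn:Y} and with
$D\leq v(a)-v(b)$ supplied by Lemma~\ref{lem:energydt}. Since
$\varepsilon_i\leq hT_i$ and $T_i\geq1$,
\[
\delta(\varepsilon_i,T_i)\leq\frac{h^3\varepsilon_i}{(1+T_i)^2}
\leq h^4\mu(t_i,t_{i+1})\,,
\]
which gives the first claim. Under uniform observability,
$\mu(k,k+T)\geq\varepsilon/(h\bar a^2(1+T)^2)$ for all $k$, and the
second claim follows as in Theorem~\ref{thm:exp}.
\end{proof}

\begin{remark}
The scalar factor in \eqref{eqn:Ldt} differs from the
$(\bar a\bar c)^{-1}$ printed in \cite{source}, which can be too large.
With that factor, $A=\bar a=1$, $C=\bar c=2$, and
$\Lambda=\left[\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right]$, the
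difference $x_1-x_2$ only changes sign at each step. Our proof also
allows $\kappa=1$ when $\Lambda^s\to\one r^T$. Taking $\kappa<1$ covers
periodic $\Lambda$ as well.
\end{remark}

\section{Conclusion}
Tuna's theorem was derived from two short lemmas. Connectedness is used
only to obtain a finite energy that is dissipated through the output
disagreement. Observability is used only to bound from below the
fraction of this energy lost on each window. When these fractions have
an infinite sum, the energy tends to zero and the array synchronizes.

\end{document}
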